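\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,geometry,enumerate,cite,hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\n}[1]{\Vert #1\Vert}
\newcommand{\lra}[1]{\langle #1\rangle}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}

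\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp uniqueness for the Boltzmann equation]{The sharp threshold of unconditional uniqueness for the Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 35Q20, 35A02; Secondary 76P05, 82C40.}

\begin{abstract}
We determine the Sobolev regularity at which unconditional uniqueness holds for the cutoff Boltzmann equation on $\R^d$ and $\T^d$, $d\geq 2$. For $\frac{1-d}{2}<\ga\leq 0$ and $r>\frac d2+\ga$, real-valued solutions are unique in $C([0,T];H_x^sL_v^{2,r})$ if and only if $s\geq\frac{d-1}{2}$. Uniqueness at the endpoint follows from a bilinear estimate with a logarithmic loss. Below the endpoint, an infinite chain of amplified beams gives a continuum of solutions with the same datum. If one of two solutions is non-negative, they coincide as soon as $s>\max\{\frac{d-2}{2},-\ga\}$.
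\end{abstract}
\keywords{Unconditional Uniqueness, Non-uniqueness, Boltzmann Equation, Bilinear Estimates}
\maketitle
\tableofcontents

\section{Introduction}

The Boltzmann equation models a dilute gas through the density $f(t,x,v)$ of its particles in phase space. Its Cauchy problem is
\begin{equation}\label{equ:B}
\left\{
\begin{aligned}
(\partial_t+v\cdot\nabla_x)f&=Q(f,f),\\
f(0,x,v)&=f_0(x,v),
\end{aligned}
\right.
\end{equation}
where $v\in\R^d$, $d\geq2$, and $x$ ranges over $\Omega=\R^d$ or $\Omega=\T^d=\R^d/\Z^d$. The collision operator $Q=Q^+-Q^-$ consists of the gain and loss terms
\begin{align*}
Q^+(f,g)&=\int_{\R^d}\int_{\Sp}f(v^*)g(u^*)B(u-v,\om)\,d\om\,du,\\
Q^-(f,g)&=\int_{\R^d}\int_{\Sp}f(v)g(u)B(u-v,\om)\,d\om\,du,
\end{align*}
with $v^*=v+((u-v)\cdot\om)\om$ and $u^*=u-((u-v)\cdot\om)\om$. We take a kernel with Grad's cutoff,
\[
B(u-v,\om)=|u-v|^{\ga}\bb(\cos\theta),\qquad 0\leq\bb(\cos\theta)\leq C|\cos\theta|,
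\]
where $\theta$ is the angle between $u-v$ and $\om$, and $\bb$ is measurable and not almost everywhere zero. We treat Maxwellian molecules ($\ga=0$) and soft potentials ($\ga<0$).

Our subject is unconditional uniqueness, that is, uniqueness without any auxiliary space-time norm. For $s\geq0$, let $X^s=H_x^sL_v^{2,r}$ and $Y=L_v^{2,r}L_x^1$ be the spaces with norms
\[
\n{f}_{X^s}=\n{\lra{\nabla_x}^s\lra{v}^rf}_{L^2_{x,v}},\qquad \n{f}_Y=\n{\lra{v}^rf}_{L_v^2L_x^1}.
\]
With $U(t)f(x,v)=f(x-tv,v)$, a \emph{solution} is a real-valued $f\in C([0,T];X^s)$ such that
\[
f(t)=U(t)f_0+\int_0^tU(t-t')Q(f,f)(t')\,dt'.
\]
For the parameters considered here, the integral converges in $Y$ by \eqref{equ:rough} below.

The low regularity theory in such spaces began with T. Chen, Denlinger and Pavlovi\'c \cite{CDP19}, who proved local well-posedness on $\R^d$ for $s>\frac{d-1}{2}$. X. Chen and Holmer \cite{CH} showed that the solution map fails to be uniformly continuous below this index, although the scaling index is $\frac{d-2}{2}$. Their result for the constant kernel in three dimensions was extended to soft potentials in \cite{CSZsoft} and to hard spheres in \cite{CGSZ}. These theorems compare solutions with different data, so they do not decide uniqueness. On $\T^d$, local well-posedness for the constant kernel and $s>\frac d2-\frac14$ was proved in \cite{BSTW}.

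The closest earlier result is due to X. Chen, Shen and Zhang \cite[Theorem 1.1]{CSZ}. Using the Boltzmann hierarchy and, on the torus, $l^2$-decoupling, they proved uniqueness in $C([0,T];X^s)$ for $r>\frac d2+\ga$ and
\begin{equation}\label{equ:old}
\left\{
\begin{aligned}
&s>\tfrac{d-1}{2},&&\ga\in[\tfrac{1-d}{2},0],&&\text{if }\Omega=\R^d,\\
&s>\tfrac{d(d+1)}{2(d+2)},&&\ga\in[-\tfrac{d^2}{2(d+2)},0],&&\text{if }\Omega=\T^d.
\end{aligned}
\right.
\end{equation}
No sign condition is imposed there. We show that the two domains have the same threshold, that uniqueness holds at the threshold, and that it fails below.

\begin{theorem}\label{thm:main}
Let $d\geq2$, $\Omega\in\{\R^d,\T^d\}$, $\ga\in(-\frac d2,0]$, $r>\frac d2+\ga$, and $T>0$.
\begin{enumerate}[$(1)$]
\item Each datum has at most one solution in $C([0,T];H_x^sL_v^{2,r})$ if
\begin{equation}\label{equ:range}
s\geq\max\Big\{\frac{d-1}{2},-\ga\Big\},\qquad (s,\ga)\neq\Big(\frac{d-1}{2},\frac{1-d}{2}\Big).
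\end{equation}
\item There is a datum $f_0$ with a continuum of distinct solutions, each of which belongs to $C([0,T];H_x^sL_v^{2,r})$ for every $s<\frac{d-1}{2}$.
\end{enumerate}
In particular, for $\ga\in(\frac{1-d}{2},0]$, unconditional uniqueness holds if and only if $s\geq\frac{d-1}{2}$.
\end{theorem}

The threshold is thus $\frac{d-1}{2}$ for every kernel covered by \eqref{equ:old}. On $\T^3$, for example, the sufficient condition $s>\frac65$ is replaced by the necessary and sufficient condition $s\geq1$.

The datum in part (2) is non-positive, so those solutions are not physical densities. This is unavoidable near the threshold, because a sign lowers the regularity needed for uniqueness.

\begin{theorem}\label{thm:positive}
Let $d,\Omega,\ga,r$ be as in Theorem $\ref{thm:main}$, and let $s>\max\{\frac{d-2}{2},-\ga\}$. If $f,g\in C([0,T];H_x^sL_v^{2,r})$ are solutions with the same datum and $f\geq0$, then $f=g$.
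\end{theorem}

The indices $\frac{d-2}{2}$ and $-\ga$ are critical for the scalings $\la f(\la t,\la x,v)$ and $\la^{d+\ga}f(t,\la x,\la v)$, respectively. The proof discards part of the loss term by its sign. This idea is used on the whole space in \cite{CDP21,HJ,CSZsharp}, where uniqueness is obtained under additional space-time bounds; see also \cite{CHJS}. For hard spheres, non-uniqueness of non-negative solutions in the much larger entropy class was recently proved in \cite{OAI}, by a mechanism based on the gain term.

\begin{remark}
Within the range of $\ga$ in \eqref{equ:old}, Theorem \ref{thm:main} leaves open only the single pair excluded in \eqref{equ:range}. For $\ga<\frac{1-d}{2}$, we do not decide the interval $\frac{d-1}{2}\leq s<-\ga$. We make no claim about the endpoint or the sharpness of Theorem \ref{thm:positive}.
\end{remark}

Part (1) of Theorem \ref{thm:main} rests on the following estimate. Let $P_{\leq N}$ be a smooth Littlewood--Paley projector in $x$, and set $Q_N(f,g)=Q(P_{\leq N}f,P_{\leq N}g)$.

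\begin{proposition}[Bilinear estimates with a logarithmic loss]\label{prop:bilinear}
Assume \eqref{equ:range}, and let $\mathcal X$ be $X^s$ or $Y$. For dyadic $N\geq2$,
\[
\n{Q_N(U(t)f,U(t)g)}_{L^2([0,1];\mathcal X)}+\n{Q_N(U(t)g,U(t)f)}_{L^2([0,1];\mathcal X)}
\lesssim\sqrt{\log N}\,\n{f}_{\mathcal X}\n{g}_{X^s}.
\]
\end{proposition}

Estimates of this type above the endpoint go back to \cite{CDP19}. We integrate along the relative velocity, as is also done in \cite{Nie}. The index $\frac{d-1}{2}$ then appears as the regularity needed to restrict a function to a line. Since this is a local property, nothing is lost on the torus.

\vspace{1em}
\noindent\textbf{Outline of the paper.}
In Section \ref{sec:bilinear}, we prove three estimates in the velocity variable, and then Proposition \ref{prop:bilinear}.

In Section \ref{sec:unique}, we prove the two uniqueness statements. The equation with collision operator $Q_N$ has a Lipschitz flow for times of order $1/\log N$. We compare an arbitrary solution with this flow by the telescoping argument behind Bressan's error formula \cite{Bre}, which takes the place of the hierarchy. The errors are then summed in the manner of Yudovich \cite{Yud}.

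In Section \ref{sec:nonunique}, we prove non-uniqueness. The superpositions of tubes introduced in \cite{CH} absorb a beam of width $\de$, and their $H^s_x$ norm is of order $\de^{\frac{d-1}{2}-s}$ times their amplitude. With the opposite sign they amplify the beam. We place infinitely many amplifiers along a zigzag path whose corners accumulate at $t=0$. At each corner, one collision turns a fraction of about $\de^{d+1}$ of a beam into the next beam, and the next amplifier more than makes up for this loss. A perturbation can therefore grow out of zero. Passing growth from one mode to the next recalls the counterexample of Pli\'s \cite{Plis}. The main difficulties are to exclude cancellation in the transfer and to prove that the resulting solutions have the stated regularity.

\section{Space-time Bilinear Estimates}\label{sec:bilinear}

Throughout, $-\frac d2<\ga\leq0$ and $r>\frac d2+\ga$. Since $v^*$ and $u^*$ are even in $\om$, we may assume that $\bb$ is even. After multiplying $f$ by a positive constant, we may assume that $\int_{\Sp}\bb\,d\om=1$. Then
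\[
Q^-(f,g)=fA[g],\qquad A[g](v)=\int|u-v|^\ga g(u)\,du.
\]
In collision integrals we write
\[
z=u-v,\qquad z_1=(z\cdot\om)\om=v^*-v,\qquad z_2=z-z_1=u^*-v.
\]
For fixed $\om$, the map $(v,u)\mapsto(v^*,u^*)$ is an orthogonal involution which preserves $B$. It exchanges the components of $v$ and $u$ along $\om$, so that
\begin{equation}\label{equ:components}
|v^*|^2=|v_\perp|^2+|u_\parallel|^2,\qquad |u^*|^2=|u_\perp|^2+|v_\parallel|^2.
\end{equation}

We set $D=\partial_t+v\cdot\nabla_x$ and $f^\sharp(t,y,v)=f(t,y+tv,v)$. The norm of $L^q_{\ul}(\R^d)$ is the supremum of the $L^q$ norms over unit cubes. On both domains we have
\begin{align}
|\{t\in[0,1]:\dist(x+tz,0)\leq\la\}|&\lesssim\min\{1,\la(1+|z|^{-1})\},\label{equ:crossing}\\
\n{h(x+t\,\cdot)}_{L^q_{\ul}}&\lesssim|t|^{-d/q}\n{h}_{L^q(\Omega)},\qquad 0<|t|\leq1.\label{equ:dispersion}
\end{align}
To see \eqref{equ:crossing} on $\T^d$, cut the segment into $O(1+|z|)$ pieces of length at most $\frac14$.

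\subsection{Time-independent Estimates}

\begin{lemma}\label{lem:L2}
Let $\Phi\geq0$ be radial, with $\n{\Phi}_{L^2(|z|\leq1)}\leq K$ and $\Phi(z)\leq K|z|^\ga$ for $|z|>1$. The operators $Q_\Phi^\pm$ with kernel $\Phi(z)\bb(\cos\theta)$ satisfy
\[
\n{Q_\Phi^\pm(f,g)}_{L_v^{2,r}}\lesssim K\n{f}_{L_v^{2,r}}\n{g}_{L_v^{2,r}}.
\]
\end{lemma}

\begin{proof}
Let $K=1$ and $p=2r-2\ga>d$. For the loss term, use Cauchy--Schwarz and
\begin{equation}\label{equ:weight}
\sup_v\int\lra{u-v}^{2\ga}\lra{u}^{-2r}du\leq2\int\lra{u}^{-p}du<\infty.
\end{equation}
For the gain term, Cauchy--Schwarz in $(u,\om)$ and the involution reduce the claim to
\[
\sup_v\iint\Phi(z)^2\lra{v}^{2r}\lra{v^*}^{-2r}\lra{u^*}^{-2r}\,du\,d\om<\infty.
\]
The region $|z|\leq1$ contributes $O(1)$, since $\lra v\leq\lra{v^*}\lra{u^*}$. Let $|z|>1$, and let $m_-\leq m_+$ be the numbers $|v^*|,|u^*|$ in increasing order.

\textbf{Case A. $m_-\geq|v|/2$.} As $|z|\leq2m_+$, the integrand is $O(|z|^{-p})$.

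\textbf{Case B. $m_-<|v|/2$.} Now $|z|\geq|v|/2$ and $m_+\leq3|z|$. Hence the integrand is at most $C\lra{v}^p\lra{v^*}^{-p}\lra{u^*}^{-p}$. By \eqref{equ:components},
\[
\iint\lra{v^*}^{-p}\lra{u^*}^{-p}\,du\,d\om=C\int\lra{v_\perp}^{1-p}\lra{v_\parallel}^{d-1-p}\,d\om.
\]
The set where $|v_\parallel|\geq|v|/2$ contributes $O(\lra v^{d-1-p}\lra v^{1-d})$, and the set where $|v_\perp|\geq|v|/2$ contributes $O(\lra v^{1-p}\lra v^{-1})$. Both are $O(\lra v^{-p})$.
\end{proof}

By the Minkowski and H\"older inequalities in $x$, Lemma \ref{lem:L2} gives
\begin{equation}\label{equ:rough}
\n{Q^\pm(f,g)}_Y\lesssim\n{f}_{X^0}\n{g}_{X^0}.
\end{equation}

\begin{lemma}\label{lem:ul}
Let $d<q<\infty$ and $|\ga|+\frac dq<\frac d2$. Let $\ell\in\{0,\ga\}$, let $h,\vp\geq0$, and put $\vp_\ell=\lra{\cdot}^\ell\vp$. Then
\[
\iint B\,h(u)\big[\vp_\ell(u)+\vp_\ell(u^*)+\vp_\ell(v^*)\big]\,du\,d\om\lesssim\lra v^\ell\n{h}_{L^{2,r}}\n{\vp}_{L^q_{\ul}}.
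\]
\end{lemma}

\begin{proof}
Normalize $\n{\vp}_{L^q_{\ul}}=1$, and let $\Box_j$ be the unit cube centered at $j\in\Z^d$. We claim that
\begin{equation}\label{equ:cube}
\Big\Vert\int\bb\,[\vp_\ell(u)+\vp_\ell(u^*)+\vp_\ell(v^*)]\,d\om\Big\Vert_{L_u^q(\Box_j)}\lesssim\lra v^\ell+\lra j^\ell.
\end{equation}
The term $\vp_\ell(u)$ is immediate. By \eqref{equ:components}, $\lra{v^*}\geq\lra v|\sin\angle(v,\om)|$. So for a unit vector $e$,
\begin{equation}\label{equ:sphere}
\int\lra{v^*}^{-a}|\sin\angle(e,\om)|^{-a'}d\om\lesssim\lra v^{-a}\qquad\text{if }a,a'\geq0,\ a+a'<d-1,
\end{equation}
and the same holds with $(u^*,u)$ in place of $(v^*,v)$.

\textbf{Case A. $d=2$.} For a fixed oriented angle $\theta$, the maps $u\mapsto v^*$ and $u\mapsto u^*$ are similarities of ratios $|\cos\theta|$ and $|\sin\theta|$. Thus the $L^q(\Box_j)$ norms of $\vp(v^*)$ and $\vp(u^*)$ are $O(|\cos\theta|^{-2/q})$ and $O(|\sin\theta|^{-2/q})$. The weights $\lra{v^*},\lra{u^*}$ vary by a bounded factor on $\Box_j$, so we may evaluate them at one point. Since $|\ga|+\frac2q<1$, integration in $\theta$ and \eqref{equ:sphere} give \eqref{equ:cube}.

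\textbf{Case B. $d\geq3$.} Put $\sigma=2\om\cos\theta-z/|z|$, so that $d\sigma=c|\cos\theta|^{d-2}d\om$ and $z_{1,2}=\frac12(z\pm|z|\sigma)$. For fixed $\sigma$, these two maps of $z$ are $1$-Lipschitz and injective off a half-line. Their Jacobians are $2^{1-d}\cos^2\theta$ and $2^{1-d}\sin^2\theta$. Therefore
\[
\int_{\Box_j}\int\big[\vp(v^*)^q|\cos\theta|^d+\vp(u^*)^q|\cos\theta|^{d-2}\sin^2\theta\big]\,d\om\,du\lesssim1.
\]
As $\bb\lesssim|\cos\theta|^{d/q}$, H\"older's inequality in $\om$ leaves the integrals of $\lra{v^*}^{\ell q'}$ and $\lra{u^*}^{\ell q'}|\sin\theta|^{-2q'/q}$. Estimate \eqref{equ:sphere} applies to both, because $|\ga|+\frac{d+1}{q}<\frac d2+\frac1d<d-1$. This proves \eqref{equ:cube}.

Finally, the condition on $q$ gives $\n{|\cdot-v|^\ga h}_{L^{q'}(\Box_j)}\lesssim\lra{j-v}^\ga\n{h}_{L^2(\Box_j)}$. We multiply by \eqref{equ:cube} and sum in $j$, using \eqref{equ:weight} and $\lra{j-v}^\ga\lra j^\ga\lesssim\lra v^\ga(\lra{j-v}^\ga+\lra j^\ga)$.
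\end{proof}

The next lemma is a form of the regularizing property of $Q^+$ found by Lions \cite{Lions}. The Fourier argument is close to that of Bouchut and Desvillettes \cite{BD}. It is needed only in Section \ref{sec:regularity}.

\begin{lemma}\label{lem:compact}
There are $c,C>0$ and $p<\infty$ with the following property. For $0<\ve<1$, put
$\n{h}_{(\ve)}=\ve^c\n{\lra v^{d+1}h}_{L^2_v}+\ve^{-C}\n{\lra v^{d+1}h}_{H_v^{-1/2}}$. Then
\[
\n{A[h]}_{L^\infty}\lesssim\n{h}_{(\ve)},\qquad
\n{Q^+(h,g)}_{L^2}+\n{Q^+(g,h)}_{L^2}\lesssim\n{h}_{(\ve)}\n{\lra v^{d+1}g}_{L^2\cap L^p}.
\]
\end{lemma}

\begin{proof}
Let $\Phi=(\ve+|z|)^\ga$. Then $0\leq|z|^\ga-\Phi\lesssim\ve^c|z|^{\ga-c}$, where we take $c\in(0,1)$ with $\ga-c>-\frac d2$. By Cauchy--Schwarz and the involution, this difference contributes to $\n{Q^+}_{L^2}$ at most
\[
C\ve^c\n{|u-v|^{\ga-c}\lra v^{d+1}h(v)\lra u^{d+1}g(u)}_{L^2_{v,u}}.
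\]
This is acceptable for large $p$. The contribution of the difference to $A[h]$ is bounded by Cauchy--Schwarz. The contribution of $\Phi$ to $A[h]$ is bounded by duality, since $\Phi(u-v)\lra u^{-d-1}$ has $H_u^1$ norm $O(\ve^{-C})$.

Let $\Psi(v,u)=\Phi(u-v)h(v)g(u)$. Bobylev's identity reads
\[
\widehat{Q^+_\Phi(h,g)}(\zeta)=\int\bb\Big(\frac{\zeta}{|\zeta|}\cdot\om\Big)\widehat\Psi\big(\zeta-(\zeta\cdot\om)\om,(\zeta\cdot\om)\om\big)\,d\om.
\]
Suppose that the argument of $\widehat\Psi$ lies in the unit ball about $\zeta^0\in\R^{2d}$. Then $\zeta$ lies in a ball of radius $2$, and $\angle(\zeta,\om)$ lies in a set of measure $O(\lra{\zeta^0}^{-1})$. Cauchy--Schwarz and the Sobolev embedding on unit balls of $\R^{2d}$ therefore give
\[
\n{Q_\Phi^+(h,g)}_{L^2}\lesssim\sum_{|\al|\leq d+1}\n{(v,u)^\al\Psi}_{H^{-1/2}(\R^{2d})}
\lesssim\ve^{-C}\n{\lra v^{d+1}h}_{H^{-1/2}}\n{\lra v^{d+1}g}_{L^2}.
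\]
In the last step we used that bounded Lipschitz functions are multipliers of $H^{-1/2}$. The same argument applies to $Q^+_\Phi(g,h)$.
\end{proof}

\subsection{Bilinear Estimates with a Logarithmic Loss}

The symbol of $P_{\leq N}$ equals $1$ for frequencies up to $N$ and vanishes beyond $2N$. We write $P_{>N}=1-P_{\leq N}$, $P_1=P_{\leq1}$, and $P_M=P_{\leq M}-P_{\leq M/2}$ for dyadic $M\geq2$.

\begin{proof}[\textbf{Proof of Proposition \ref{prop:bilinear}}]
Define
\[
\kappa_N(z)^2=\sum_{1\leq M\leq N}M^{d-1-2s}\min\{M,1+|z|^{-1}\}.
\]

\textbf{Step 1. Restriction to lines.} A smooth reproducing kernel gives
\[
|P_Mh(x)|^2\lesssim\int_\Omega M^d\lra{M\dist(x,x')}^{-d-1}|P_Mh(x')|^2dx'.
\]
Applying \eqref{equ:crossing} with $\la=2^j/M$ and summing over $j\geq0$, we find
\[
\int_0^1|P_Mh(x+tz)|^2dt\lesssim M^{d-1}\min\{M,1+|z|^{-1}\}\n{P_Mh}_{L^2}^2.
\]
Hence, by Cauchy--Schwarz,
\begin{equation}\label{equ:trace}
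\sup_{M\leq N}\sup_x\n{P_{\leq M}h(x+tz)}_{L^2_t[0,1]}\lesssim\kappa_N(z)\n{h}_{H^s}.
\end{equation}

\textbf{Step 2. Products.} Let $\Pi(t,x)=P_{\leq N}h_1(x-tv')\,P_{\leq N}h_2(x-tu')$. We claim that
\begin{equation}\label{equ:product}
\begin{aligned}
\n{\Pi}_{L_t^2H_x^s}&\lesssim\kappa_N(u'-v')\n{h_1}_{H^s}\n{h_2}_{H^s},\\
\n{\Pi}_{L_t^2L_x^1}&\lesssim\kappa_N(u'-v')\n{h_1}_{L^1}\n{h_2}_{H^s}.
\end{aligned}
\end{equation}
A time-dependent translation in $x$ preserves these norms and makes either factor independent of $t$. The second bound then follows from \eqref{equ:trace} and Minkowski's inequality. For the first, write $\Pi=\sum_{M\leq N}\Pi_M$, where $\Pi_M$ consists of the products $P_Mh_1P_{\leq M}h_2$ and, if $M\geq2$, $P_{\leq M/2}h_1P_Mh_2$. Freezing the factor of frequency $M$, we obtain from \eqref{equ:trace}
\[
\n{\Pi_M}_{L^2_{t,x}}\lesssim\kappa_N(u'-v')\big(\n{P_Mh_1}_{L^2}\n{h_2}_{H^s}+\n{h_1}_{H^s}\n{P_Mh_2}_{L^2}\big).
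\]
Since $\Pi_M$ has frequencies $O(M)$ and $s>0$, we have $\n{\Pi}_{H^s}^2\lesssim\sum M^{2s}\n{\Pi_M}_{L^2}^2$. This proves \eqref{equ:product}.

\textbf{Step 3. The velocity integrals.} Apply \eqref{equ:product} with $(v',u')=(v^*,u^*)$ for the gain term and with $(v',u')=(v,u)$ for the loss term. In both cases $|u'-v'|=|z|$. By Minkowski's inequality, it remains to check that $\Phi=|z|^\ga\kappa_N$ satisfies the hypotheses of Lemma \ref{lem:L2} with $K^2\lesssim\log N$. For $|z|>1$ we have $\kappa_N^2\lesssim\log N$. Moreover,
\[
\int_{|z|\leq1}|z|^{2\ga}\min\{M,1+|z|^{-1}\}\,dz\lesssim
\begin{cases}
1,&2\ga>1-d,\\
\log2M,&2\ga=1-d,\\
M^{1-d-2\ga},&2\ga<1-d.
\end{cases}
\]
Under \eqref{equ:range}, the right side times $M^{d-1-2s}$ is bounded. Summing over $M\leq N$ completes the proof.
\end{proof}

\section{Unconditional Uniqueness}\label{sec:unique}

\subsection{Real-valued Solutions}

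\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}(1)}]
Let $f,g$ be solutions with the same datum, both bounded by $R>0$ in $X^s$.

\textbf{Step 1. The truncated flow.} Let $\tau\leq1$. For $\mathcal X\in\{X^s,Y\}$, put
\[
\n{h}_{W(\mathcal X)}=\n{h(0)}_{\mathcal X}+\n{Dh}_{L^1([0,\tau];\mathcal X)}.
\]
Duhamel's formula writes $h$ as a superposition of free solutions cut off in time. So Proposition \ref{prop:bilinear} gives
\[
\n{Q_N(h_1,h_2)}_{L^1([0,\tau];\mathcal X)}\leq C_1\sqrt{\tau\log N}\,\n{h_1}_{W(\mathcal X)}\n{h_2}_{W(X^s)},
\]
and the same bound for $Q_N(h_2,h_1)$. For large $N$, define $\tau$ by $C_1\sqrt{\tau\log N}=\frac1{12R}$.

Let $\n{\phi}_{X^s}\leq2R$. Among functions with $h(0)=\phi$, the map $Dh\mapsto Q_N(h,h)$ is a contraction of the ball of radius $R$ in $L^1([0,\tau];X^s)$. Thus $Dh=Q_N(h,h)$ has a solution $h(t)=S(t)\phi$ on $[0,\tau]$, and $\n{S(t)\phi}_{X^s}\leq\n{\phi}_{X^s}+R$. The bilinear estimate with $\mathcal X=Y$ gives
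\begin{equation}\label{equ:lip}
\n{S(t)\phi-S(t)\phi'}_Y\leq2\n{\phi-\phi'}_Y,\qquad 0\leq t\leq\tau,
\end{equation}
for any two such data with $\phi-\phi'\in Y$. The norm that is absorbed here is finite by \eqref{equ:rough}.

By Bernstein's inequality and Lemma \ref{lem:L2}, $Q_N$ maps $\mathcal X\times X^s$ and $X^s\times\mathcal X$ into $\mathcal X$, with a norm depending on $N$. In particular, the truncated equation has unique solutions in $X^s$, and $S$ has the semigroup property.

\textbf{Step 2. Comparison with a solution.} By \eqref{equ:rough},
\[
\n{Q(f,f)-Q_N(f,f)}_Y\lesssim R^2N^{-s}.
\]
Duhamel's formula and Gronwall's inequality give, for $0<\ve\leq\tau$,
\begin{equation}\label{equ:onestep}
\n{f(t+\ve)-S(\ve)f(t)}_Y\leq CR^2N^{-s}\ve+C_{N,R}\,\ve^2.
\end{equation}
Let $\tau'\leq\tau$ and $\ve=\tau'/J$. Then
\[
f(t+\tau')-S(\tau')f(t)=\sum_{j=1}^J\Big[S(\tau'-j\ve)f(t+j\ve)-S(\tau'-j\ve)S(\ve)f(t+(j-1)\ve)\Big].
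\]
All the data on the right have norm at most $2R$. We apply \eqref{equ:lip} and \eqref{equ:onestep} and let $J\to\infty$, which yields
\[
\n{f(t+\tau')-S(\tau')f(t)}_Y\lesssim R^2N^{-s}.
\]

\textbf{Step 3. Iteration.} The same bound holds for $g$. With \eqref{equ:lip}, this gives
\[
\n{(f-g)(t+\tau')}_Y\leq2\n{(f-g)(t)}_Y+CR^2N^{-s}.
\]
Consequently,
\[
\n{(f-g)(t)}_Y\lesssim2^{t/\tau}R^2N^{-s}=R^2N^{C_2R^2t-s},\qquad C_2=144\,C_1^2\log2.
\]
Letting $N\to\infty$, we get $f(t)=g(t)$ for $t<s/(C_2R^2)$. Finitely many repetitions cover $[0,T]$.
\end{proof}

\begin{remark}
If $s>\max\{\frac{d-1}{2},-\ga\}$, the sums in the proof of Proposition \ref{prop:bilinear} converge. The estimates then hold for $Q$ itself, and the contraction in Step 1 gives local well-posedness in $X^s$ on $\T^d$ in this range.
\end{remark}

\subsection{Non-negative Solutions}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:positive}}]
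We may assume that $s<\frac d2$ and $T\leq1$. The exponent given by $\frac1q=\frac12-\frac sd$ satisfies the hypotheses of Lemma \ref{lem:ul}. Put $h=|f|+|g|$ and $\varrho(t,x)=\n{h(t,x)}_{L_v^{2,r}}$. By the Minkowski and Sobolev inequalities, $\varrho(t)$ is bounded in $L^2\cap L^q$.

The difference $w=f-g$ satisfies
\[
Dw+A[f]w=Q^+(f,w)+Q^+(w,g)-gA[w].
\]
By \eqref{equ:rough}, every term is integrable along almost every characteristic. Since $A[f]\geq0$,
\[
|w(t)|\leq\int_0^tU(t-t')\big[Q^+(h,|w|)+Q^+(|w|,h)+hA[|w|]\big](t')\,dt'.
\]
Let $m(t)=\iint|w|\lra v^\ga\varrho\,dv\,dx$. This function is bounded, because $\lra v^{\ga-r}\in L^2$. Test the last inequality against $\lra v^\ga\varrho(t,x)$ and use the involution. Lemma \ref{lem:ul} with $\ell=\ga$ and $\vp(v)=\varrho(t,x+(t-t')v)$, together with \eqref{equ:dispersion}, gives
\[
m(t)\lesssim\int_0^t(t-t')^{-d/q}m(t')\,dt'.
\]
As $q>d$, it follows that $m=0$. Since $w$ vanishes wherever $\varrho$ does, $w=0$.
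\end{proof}

\section{Non-uniqueness below the Threshold}\label{sec:nonunique}

We work with $F=-f$, for which \eqref{equ:B} becomes
\begin{equation}\label{equ:F}
DF=A[F]F-Q^+(F,F).
\end{equation}
Let $n_0$ be a large integer and $T=2^{-n_0}$. Other values of $T$ will follow by scaling. Indices $n$ satisfy $n\geq n_0$, and constants are independent of $n$ and $n_0$ until stated otherwise. We write $X\lessapprox X'$ if $X\leq e^{Cn}X'$.

We fix $q$ such that $q/2$ satisfies the hypotheses of Lemma \ref{lem:ul}. A \emph{line} is a characteristic $t\mapsto(y+tv,v)$, identified with $(y,v)$. Pointwise bounds hold almost everywhere. On $\T^d$, the symbol $|x-x'|$ denotes the distance.

\subsection{The Background Solution}

Set
\[
t_n=2^{-n},\qquad \de_n=e^{-n^3},\qquad \la_n=\de_n^{1/4},\qquad v_n=(-1)^n(1-2^{-n})e_1.
\]
Let $J_n=[t_{n+1},t_n]$, let $I_n$ be its middle third, and let $\tau_n$ be its midpoint. The balls $V_n=B(v_n,\la_n^{1/2})$ are disjoint. The zigzag path $\xi$ is defined by $\xi(0)=0$ and $\xi'=v_n$ on $J_n$. We denote by $\xi_n$ the affine function that equals $\xi$ on $J_n$. The $n$-th beam and its core are the sets of lines
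\[
R_n=\{\sup_{J_n}|y+tv-\xi(t)|\leq e^n\de_n\},\qquad R_n^0=\{\sup_{J_n}|y+tv-\xi(t)|\leq\de_n\}.
\]
Lines in $R_n$ have $|v-v_n|\leq e^{3n}\de_n$, so their velocities lie in $V_n$.

Choose $\theta_0\in(0,\frac\pi4)$ with $\int_{\theta_0}^{\pi/2-\theta_0}\bb(\cos\theta)\,d\theta>0$. Let $\chi$ be the indicator function of the set $\{|v|\leq c_0^{-1},\ |v-e_1|\geq c_0,\ |v+e_1|\geq c_0\}$. If $c_0$ is small in terms of $\theta_0$ and $n_0$ is large, then $\chi$ vanishes on every $V_n$, and
\begin{equation}\label{equ:chi}
\chi(v+z_2)=1\quad\text{if}\quad v\in V_n,\ v+z_1\in V_{n+1},\ z_2\perp z_1,\ \tan\theta_0\leq\frac{|z_2|}{|z_1|}\leq\cot\theta_0.
\end{equation}

Let $\psi_n(\cdot,v)$ be the indicator function of the $2\de_n$-neighborhood of the segment $\{\xi(t')-t'v:t'\in I_n\}$, mollified at scale $\de_n$. It takes values in $[0,1]$, equals $1$ within distance $\de_n$ of the segment, and vanishes beyond distance $3\de_n$. Define $\psi_n'$ in the same way from the point $\xi(t_n)-t_nv$ and the scale $\de_n^{1/2}$. The \emph{amplifiers} $a_n$ and the \emph{relays} $a_n'$ are the free solutions
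\[
a_n=\al_n\chi(v)\psi_n(x-tv,v),\qquad a_n'=8^n\chi(v)\psi_n'(x-tv,v),\qquad \al_n=\frac{n^4}{|I_n|A[\chi](v_n)}\sim n^42^n.
\]
For $t\in[0,T]$ they are supported in $|x|\lesssim T$, so they are also defined on $\T^d$. We put $F^0=\sum_n(a_n+a_n')$. Their $H^s_xL^2_v$ norms are $\lessapprox\de_n^{\frac{d-1}{2}-s}$ and $\lessapprox\de_n^{\frac12(\frac d2-s)}$, respectively. So for $0\leq s<\frac{d-1}{2}$ and $p<\infty$ there is $c>0$ with
\begin{equation}\label{equ:data}
\n{a_n(t)}_{H_x^sL_v^2\cap L^p_{x,v}}+\n{a_n'(t)}_{H_x^sL_v^2\cap L^p_{x,v}}\lesssim_{s,p}\de_n^c.
\end{equation}

At a fixed point $(t,x)$,
\begin{equation}\label{equ:thin}
|\{v:a_n\neq0\}|\lesssim\min\Big\{1,\frac{\de_n}{|x-\xi_n(t)|+\dist(t,I_n)}\Big\},\qquad
|\{v:a_n'\neq0\}|\lesssim\min\Big\{1,\frac{\de_n^{1/2}}{|t-t_n|}\Big\}.
\end{equation}
Indeed, let $y=x-\xi_n(t)$. If $a_n\neq0$, then $|v-v_n|\sim1$ and $|y-(t-t')(v-v_n)|\leq3\de_n$ for some $t'\in I_n$. Thus $\dist(t,I_n)\lesssim|y|+\de_n$, and if $|y|\geq6\de_n$, then $v-v_n$ lies in a double cone of aperture $O(\de_n/|y|)$. If $a_n'\neq0$, then $v$ lies in a ball of radius $3\de_n^{1/2}/|t-t_n|$.

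We introduce the majorants
\begin{align*}
G(t,x)&=1+\sum_n\al_n1_{\{|x-\xi_n(t)|+\dist(t,I_n)\leq\la_n\}}+\sum_n8^n1_{\{|t-t_n|\leq\la_n\}},\\
\Ga(v)&=T+\sum_n\al_n^21_{V_n}(v).
\end{align*}
Note that $G\lessapprox1$ on $J_n$. By \eqref{equ:thin} and \eqref{equ:crossing}, for all $p<\infty$ and on every line,
\begin{gather}
\n{F^0(t,x)}_{L^p_v}\lesssim_pG(t,x),\qquad \n{\Ga}_{L^p_{\ul}}\lesssim_pT,\label{equ:G1}\\
\int_{J_n}G^\sharp dt\lesssim2^{-n}+n^41_{V_n}(v),\qquad \int_{J_n}(G^\sharp)^2dt\lesssim2^{-n}+\al_n^21_{V_n}(v).\label{equ:G2}
\end{gather}

Let $\mu=e^{-|v|^2}$ on $\T^d$, and let $\mu=e^{-|v|^2-|x-tv|^2}$ on $\R^d$, as in \cite{IS}. This weight is constant on lines and satisfies $\mu(v^*)\mu(u^*)=\mu(v)\mu(u)$. It is comparable to $1$ on the beams and on the support of $F^0$. For $k=1,2$, define
\[
\varrho_k[h](t,x)=\n{\mu^{-k}h(t,x,\cdot)}_{L^q_{\ul}}.
\]
Cauchy--Schwarz and Lemma \ref{lem:ul}, applied with the Gaussian $e^{-|u|^2}$ and the exponent $q/2$, give
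\begin{equation}\label{equ:pointwise}
|A[h]|\lesssim\varrho_k[h],\qquad |Q^+(h,h')|\lesssim\mu^k\varrho_k[h]\varrho_k[h'].
\end{equation}

Finally, define $\La$ by $\La(T)=0$ and $\La'=\sum_nn^4|I_n|^{-1}1_{I_n}$. Given $F$, define on each line
\[
E(t',t)=\exp\int_{t'}^tA[F]^\sharp dt'',\qquad \wt E(t',t)=e^{\La(t')-\La(t)}E(t',t).
\]

\begin{proposition}\label{prop:background}
For large $n_0$, equation \eqref{equ:F} has a solution on $[0,T]$ given by
\begin{equation}\label{equ:fixed}
F^\sharp(t)=\sum_nE(t_n,t)(a_n+a_n')^\sharp+\int_t^TE(t',t)Q^+(F,F)^\sharp(t')\,dt',
\end{equation}
and
\begin{equation}\label{equ:Fbound}
\tfrac12F^0\leq F\leq2F^0+C\Ga\mu^2.
\end{equation}
Moreover, for $t'\leq t$ in $J_n$,
\begin{equation}\label{equ:amp}
\wt E(t',t)\lesssim1\ \text{ on all lines},\qquad \wt E(t',t)\sim1\ \text{ on }R_n^0,\qquad E(t',t)\lesssim1\ \text{ off }R_n.
\end{equation}
\end{proposition}

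\begin{proof}
\textbf{Step 1. Existence.} Choose $C_0$ with $\varrho_2[4F^0]\leq C_0G$. Consider the set of $F\geq0$ with $\varrho_2[F]\leq C_0G$, which is complete for the distance $\mathrm d(F,F')=\n{\varrho_2[F-F']/G}_{L^\infty}$. Let $\mathcal TF$ be defined by the right side of \eqref{equ:fixed}.

By \eqref{equ:pointwise}, we have $0\leq A[F]\lesssim G$ and $Q^+(F,F)\lesssim G^2\mu^2$. In the integral term, $E(t',t)\leq1$ because $t'\geq t$. On the support of $\chi$, \eqref{equ:G2} gives $E(t_n,t)=1+O(T)$. Hence $\mathcal TF$ obeys \eqref{equ:Fbound}. In the same way,
\[
|\mathcal TF-\mathcal TF'|\lesssim\big(TF^0+(\Ga+\Ga^2)\mu^2\big)\,\mathrm d(F,F').
\]
By \eqref{equ:G1}, $\mathcal T$ is a contraction of the set into itself when $T$ is small. Its fixed point solves \eqref{equ:F}.

\textbf{Step 2. Amplification.} For $t\in J_n$, we have $E(t_n,t)=1+O(2^{-n})$ on the support of $\chi$. Therefore
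\[
|F-a_n|\lesssim2^{-n}a_n+(F^0-a_n)+\Ga\mu^2\qquad\text{on }J_n.
\]
By \eqref{equ:thin} and \eqref{equ:pointwise}, it follows that $\int_{J_n}|A[F-a_n]^\sharp|\,dt\lesssim1$. So we may replace $F$ by $a_n$ in the proof of \eqref{equ:amp}. By \eqref{equ:G2}, we may also assume $v\in V_n$.

The function $A[\chi]$ is smooth near $\pm e_1$. Thus
\[
A[a_n]\leq\al_nA[\chi](v)=n^4|I_n|^{-1}+O(1),
\]
with equality on $R_n^0$ during $I_n$. When $\dist(t,I_n)\geq\la_n$, \eqref{equ:thin} gives $A[a_n]\lesssim1$. This proves the first two claims.

Off $R_n$, the affine function $y+tv-\xi(t)$ exceeds $e^n\de_n$ in modulus somewhere on $J_n$. It therefore exceeds $e^{n/2}\de_n$ outside an interval of length $O(e^{-n/2}|J_n|)$. By \eqref{equ:thin}, $\int_{J_n}A[a_n]^\sharp dt\lesssim n^4e^{-n/2}$, which proves the third claim.
\end{proof}

\subsection{Transfer Estimates between Consecutive Beams}

The linearization of \eqref{equ:F} at $F$ is
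\begin{equation}\label{equ:linear}
Dw=A[F]w+\cK w,\qquad \cK w=FA[w]-Q^+(F,w)-Q^+(w,F).
\end{equation}
We regard $w(t)$ as a function of lines, and set
\[
\lra{\vp,w}=\iint\vp w\mu^{-1}dx\,dv,\qquad \n{w}_1=\lra{1,|w|}.
\]
The solution operator of \eqref{equ:linear} is $e^{\La(t)-\La(t')}\cP(t,t')$, where $\cP$ has the Duhamel expansion
\begin{equation}\label{equ:dyson}
\cP(t,t')=\sum_{j\geq0}\ \int_{t'<\sigma_1<\dots<\sigma_j<t}\wt E(\sigma_j,t)\cK(\sigma_j)\cdots\wt E(\sigma_1,\sigma_2)\cK(\sigma_1)\wt E(t',\sigma_1)\,d\sigma.
\end{equation}

In this subsection we fix $n$ and put
\[
\de=\de_n,\qquad W=J_{n+1}\cup J_n,\qquad \eta=\min\{\tfrac dq,\tfrac1{2d}\}.
\]
Replacing the minus signs in $\cK$ by plus signs gives a positive operator. Its adjoint is
\begin{equation}\label{equ:adjoint}
\cK^\dagger\vp(v)=\iint B\,\frac{F(u)}{\mu(u)}\big[\mu(v)\vp(u)+\mu(v^*)\vp(u^*)+\mu(u^*)\vp(v^*)\big]\,du\,d\om.
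\end{equation}
For a function $\vp\geq0$ of lines, let $\cL\vp$ be the integral of $\cK^\dagger(t)\vp$ along the line over $t\in W$, and let $[\vp]=\big\Vert\n{\vp}_{L^\infty_y}\big\Vert_{L^q_{\ul}}$. Lemma \ref{lem:ul} gives $\cK^\dagger\vp\lesssim G[\vp]$. By \eqref{equ:G2}, $\cL\vp\lesssim(2^{-n}+n^41_{V_n\cup V_{n+1}})[\vp]$, and so
\begin{equation}\label{equ:L}
\n{\cL^j\vp}_{L^\infty}\lesssim n^4(C2^{-n})^{j-1}[\vp],\qquad j\geq1.
\end{equation}
For any fixed $C_1$ and large $n_0$, we obtain
\begin{equation}\label{equ:Lsum}
\sum_{j\geq0}C_1^j\cL^j1\lessapprox1,\qquad \sum_{j\geq1}C_1^j\cL^j1_{R_n\cup R_{n+1}}\lessapprox\de^\eta.
\end{equation}
In particular, by \eqref{equ:amp}, the series \eqref{equ:dyson} converges and
\begin{equation}\label{equ:P1}
\n{\cP(t,t')w}_1\lessapprox\n{w}_1\qquad\text{for }t'\leq t\text{ in }W.
\end{equation}

The next lemma bounds the transfer from $R_{n+1}$ to $R_n$, with a gain when more than one collision is used.

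\begin{lemma}\label{lem:multiple}
For fixed $C_1$ and large $n_0$, we have on $R_{n+1}$
\[
\cL1_{R_n}\lessapprox\de^{d+1},\qquad \sum_{j\geq2}C_1^j\cL^j1_{R_n}\lessapprox\de^{d+1+\eta}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. A kernel bound.} Let $k(z)=|z|^{1-d}e^{-|z|^2/8}$. We show that, for $t\in W$,
\begin{equation}\label{equ:kernel}
\cK^\dagger\vp\lessapprox k*_v\vp+\de^{d+2}\n{\vp}_{L^\infty}.
\end{equation}
Split the upper bound in \eqref{equ:Fbound} according to the index $j$ of its terms. By \eqref{equ:thin}, the terms with $j>2dn$ contribute at most $\sum_{j>2dn}e^{Cj}\de_j^{1/8}\lesssim\de^{d+2}$ to $\n{F/\mu}_{L_v^{2,r}}$. The remaining terms are $\lessapprox\mu^2$. So it suffices to treat $F=\mu^2$.

In that case the weights of $\vp(u)$, $\vp(u^*)$, $\vp(v^*)$ in \eqref{equ:adjoint} are at most $Be^{-|u|^2/2}$ times $e^{-|z|^2/4}$, $e^{-|z_2|^2/4}$, $e^{-|z_1|^2/4}$, respectively. The first term is acceptable because $\ga>1-d$. For the others we use Carleman's formulas
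\begin{equation}\label{equ:carleman}
du\,d\om=2|z_1|^{1-d}\,dz_1\,dz_2\big|_{z_1^\perp}=2|z_1|^{2-d}|z_2|^{-1}\,dz_2\,dz_1\big|_{z_2^\perp}.
\end{equation}
For the term $\vp(v+z_1)$, bound $B\lesssim|z_2|^\ga$ and integrate over $z_1^\perp$. For the term $\vp(v+z_2)$, put $a=\max\{1,3-d-\ga\}$, so that $a<2$ and $a\leq1-\ga$. Then
\[
B\lesssim|z_1||z|^{\ga-1}\leq|z_1|^{1-a}|z_2|^{\ga-1+a}.
\]
The integral of $|z_1|^{3-d-a}e^{-|u|^2/2}$ over $z_2^\perp$ is bounded. The remaining power of $|z_2|$ is $\ga-2+a\geq1-d$. This proves \eqref{equ:kernel}.

Let $\vp_0=1_{R_n}$, and let $\vp_{j+1}$ be the integral of $k*_v\vp_j$ along the line over $W$. For each fixed $j$, \eqref{equ:kernel} gives
\begin{equation}\label{equ:reduce}
\cL^j1_{R_n}\lessapprox\vp_j+\de^{d+2}.
\end{equation}

\textbf{Step 2. One collision.} Put $\bar\de=e^{3n}\de$ and $\rho=|v-v_n|$. Lines in $R_n$ have $\rho\leq\bar\de$ and stay within $\bar\de$ of $\xi_n$ during $W$. Hence
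\[
k*_v\vp_0\lesssim\bar\de^d(\bar\de+\rho)^{1-d}e^{-c\rho^2}1_{\{|x-\xi_n(t)|\leq\bar\de\}}.
\]
By \eqref{equ:crossing}, with a smaller $c>0$,
\[
\vp_1\lessapprox\de^{d+1}\Psi,\qquad \Psi(v)=(\bar\de+\rho)^{-d}e^{-c\rho^2}.
\]
Moreover, $\vp_1$ vanishes on lines that do not come within $\bar\de$ of $\xi_n$ during $W$. Since $\rho\sim1$ on $R_{n+1}$, the first assertion follows.

\textbf{Step 3. Two or more collisions.} For a double cone $\Sigma$ with vertex $v_n$ and aperture $\beta\lesssim1$, possibly the whole space,
\begin{equation}\label{equ:conebound}
k*(\Psi1_\Sigma)\lessapprox\beta^{1/d}\rho^{1-d}.
\end{equation}
Indeed, the velocities $v'$ with $|v'-v|\geq\rho/2$ contribute at most $C\rho^{1-d}\n{\Psi1_\Sigma}_{L^1}\lessapprox\beta\rho^{1-d}$. The other velocities in $\Sigma$ form a set of measure $O(\beta\rho^d)$. On that set $\Psi\lesssim\rho^{-d}$, and the integral of $k(v-\cdot)$ is $O(\beta^{1/d}\rho)$.

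Suppose that $|x-\xi_n(t)|\geq\bar\de^{1/2}$. Consider the lines through $(t,x)$ with $\vp_1\neq0$ and $\rho\leq n^2$. As in the proof of \eqref{equ:thin}, their velocities lie in a double cone of aperture $O(\bar\de^{1/2})$. This holds on the torus as well, because $n^2|W|\ll1$. For $\rho>n^2$ we have $\Psi\lesssim\de$. By \eqref{equ:conebound},
\[
k*_v\vp_1\lessapprox\de^{d+1+\frac1{2d}}(1+\rho^{1-d})
\]
at such points. At all other points $k*_v\vp_1\lessapprox\de^{d+1}\rho^{1-d}$, and by \eqref{equ:crossing} a line spends time $\lessapprox\de^{1/4}(1+\rho^{-1/2})$ there. Thus
\[
\vp_2\lessapprox\de^{d+1+\eta}(1+\rho^{\frac12-d}).
\]
Each further convolution with $k$ lowers the order of the singularity by one. So $\vp_j\lessapprox\de^{d+1+\eta}$ on $R_{n+1}$ for $2\leq j\leq d+1$, and on all lines for $j=d+2$. We conclude by \eqref{equ:reduce} for $j\leq d+2$, and by applying \eqref{equ:L} to $\cL^{d+2}1_{R_n}$ for larger $j$.
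\end{proof}

Put $\cP_n=\cP(\tau_n,\tau_{n+1})$ and $\pi_n=1_{R_n}\wt E(\tau_n,t_n)\lesssim1$. The weight $\pi_n$ records the amplification that a line has yet to receive at time $\tau_n$.

\begin{proposition}[Transfer estimates]\label{prop:transfer}
There is a positivity-preserving linear operator $\cG_n$ such that
\begin{align}
\n{1_{R_n}\cP_nw+\cG_nw}_1&\lessapprox\de^{d+1+\eta}\n{w}_1,\label{equ:T1}\\
\n{\cP_nw}_1+\n{\cG_nw}_1&\lessapprox\de^{d+1}\big(\lra{\pi_{n+1},|w|}+\de^\eta\n{w}_1\big),\label{equ:T2}\\
\lra{\pi_n,\cG_nw}&\gtrsim\de^{d+1}\lra{\pi_{n+1},w}\qquad\text{if }w\geq0.\label{equ:T3}
\end{align}
\end{proposition}

\begin{proof}
Let $\cP_n^{(1)}$ be the term $j=1$ of \eqref{equ:dyson}, and define $\cG_n=-1_{R_n}\cP_n^{(1)}1_{R_{n+1}}$.

\textbf{Step 1. Upper bounds.} The $j$-th term of \eqref{equ:dyson} has $j+1$ factors $\wt E$. We call them legs and number them $0,\dots,j$ in the order of time. Split each leg according to whether its line lies in $R_{n+1}$, in $R_n$, or in neither.

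First consider the terms in which no leg in $R_{n+1}$ precedes a leg in $R_n$. For $m=n$ or for $m=n+1$, such a term avoids $R_m$ during all of $[\tau_{n+1},\tau_n]\cap J_m$. On that interval $\La$ increases by at least $n^4/2$. By \eqref{equ:amp}, the product of the legs is at most $C^{j+1}e^{-n^4/2}$. By \eqref{equ:Lsum}, these terms have total operator norm $\lessapprox e^{-n^4/2}\leq\de^{d+2}$.

In each remaining term, let $i$ be the first leg in $R_{n+1}$, and let $i'$ be the first later leg in $R_n$. The sum $\cP_{j,i,i'}$ of the terms with these indices satisfies, for $\vp\geq0$,
\begin{equation}\label{equ:paths}
\lra{\vp,|\cP_{j,i,i'}w|}\leq C^{j+1}\big\langle\cL^i\big(1_{R_{n+1}}\cL^{i'-i}(1_{R_n}\cL^{j-i'}\vp)\big),|w|\big\rangle.
\end{equation}
Take $\vp=1$. By Lemma \ref{lem:multiple} and \eqref{equ:Lsum}, the terms with $i\geq1$ or $i'-i\geq2$ have total norm $\lessapprox\de^{d+1+\eta}$. Next take $\vp=1_{R_n}$. The terms with $(i,i')=(0,1)$ and $j\geq2$, restricted to $R_n$, obey the same bound. Only $-\cG_n$ remains, which proves \eqref{equ:T1}.

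If $(i,i')=(0,1)$, the first collision occurs at a point $(\sigma_1,x)$ where a line of $R_{n+1}$ meets a line of $R_n$. This forces
\begin{equation}\label{equ:corner}
|\sigma_1-t_{n+1}|+|x-\xi(t_{n+1})|\lessapprox\de.
\end{equation}
Since $A[F]\lessapprox1$ on $W$, leg $0$ is then comparable to $\pi_{n+1}$. For these terms we may therefore replace $|w|$ by $\pi_{n+1}|w|$ in \eqref{equ:paths}. This proves \eqref{equ:T2}.

\textbf{Step 2. Positivity.} Since $e^{Cn}\de\ll\de_{n+1}^{1/2}$, we have $a_{n+1}'=8^{n+1}\chi$ at the points \eqref{equ:corner}. There \eqref{equ:Fbound} gives $F\geq8^n\chi$, and $F\lesssim\al_n^2$ on $V_n$. Let $h\geq0$ be supported in $V_{n+1}$, and let $v\in V_n$. By \eqref{equ:chi} and \eqref{equ:carleman}, $Q^+(h,\chi)(v)\gtrsim\int h$. Hence
\begin{equation}\label{equ:sign}
-\cK h(v)\geq Q^+(h,F)(v)-F(v)A[h](v)\geq(c\,8^n-C\al_n^2)\int h\geq\int h.
\end{equation}
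Thus $\cG_n$ preserves positivity.

To prove \eqref{equ:T3}, keep only the collisions with $0\leq\sigma_1-t_{n+1}\leq\de/10$ and outgoing velocity in $B(v_n,\de)$. At these times every line of $R_{n+1}$ is within $e^{n+2}\de_{n+1}+3\de/10\leq\de/2$ of $\xi(\sigma_1)$. So the outgoing line lies in $R_n^0$, where $\wt E(\sigma_1,\tau_n)\pi_n\sim1$. The chosen times and velocities have measure comparable to $\de^{d+1}$, and \eqref{equ:sign} gives the claim.
\end{proof}

\subsection{Perturbations with Zero Initial Data}

The function $H=\mu(1+F^0+\Ga)$ is constant on lines, and $F\lesssim H$. Let $\n{w}_Z=\n{w/H}_{L^\infty}$. By \eqref{equ:G1} and \eqref{equ:pointwise},
\begin{equation}\label{equ:Z}
\varrho_1[w]\lesssim G\n{w}_Z,\qquad |\cK w|\lesssim GH\varrho_1[w],\qquad |Q^\pm(w,w')|\lesssim G^2H\n{w}_Z\n{w'}_Z.
\end{equation}
We claim that
\begin{equation}\label{equ:PZ}
\n{\cP(t,t')w}_Z\lessapprox\n{w}_Z\qquad\text{for }t'\leq t\text{ in }J_n.
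\end{equation}
Let $w_j(t)$ be the $j$-th term of $\cP(t,t')w$, and suppose that $\varrho_1[w_j]\leq c_jG$. By \eqref{equ:amp}, \eqref{equ:Z} and \eqref{equ:G2},
\[
|w_{j+1}|\lesssim c_jH(2^{-n}+\al_n^21_{V_n}).
\]
On $V_n$ we have $H\lesssim\al_n^2\mu$, so we can take $c_{j+1}\lesssim2^{-n}c_j$. As $c_0\lesssim\n{w}_Z$, summation gives \eqref{equ:PZ}.

The following lemma excludes cancellation along the chain. Let $\ve_n=\de_n^{\eta/3}$, and let $w_\pm$ be the positive and negative parts of $w$. Define $\nu_n(w)=\lra{\pi_n,w_+}$ and
\[
\cC_n=\big\{w:\ 0<\n{w}_1\leq\ve_n^{-1}\nu_n(w)<\infty,\ \ \lra{\pi_n,w_-}\leq\ve_n\nu_n(w)\big\}.
\]

\begin{lemma}\label{lem:cone}
For large $n_0$, if $w\in\cC_{n+1}$, then $w'=-\cP_nw\in\cC_n$ and $\nu_n(w')\gtrsim\de_n^{d+1}\nu_{n+1}(w)$.
\end{lemma}

\begin{proof}
Normalize $\nu_{n+1}(w)=1$. Since $\de_n^\eta\leq\ve_{n+1}^2$, estimates \eqref{equ:T1} and \eqref{equ:T2} give
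\[
\n{1_{R_n}w'-\cG_nw_+}_1\lessapprox\de_n^{d+1}\ve_{n+1},\qquad \n{w'}_1\lessapprox\de_n^{d+1}.
\]
By \eqref{equ:T3}, $\nu_n(w')\gtrsim\de_n^{d+1}$. As $\cG_nw_+\geq0$, we obtain
\[
\lra{\pi_n,w'_-}\leq e^{Cn}\ve_{n+1}\nu_n(w'),\qquad \n{w'}_1\leq e^{Cn}\nu_n(w').
\]
Finally, $\ve_{n+1}/\ve_n\leq e^{-\eta n^2}\leq e^{-Cn}$ and $e^{Cn}\leq\ve_n^{-1}$ for large $n$.
\end{proof}

We now fix $n_0$ and allow constants to depend on it. For $t'\in J_n$ and $t\in[t',T]$,
\begin{equation}\label{equ:growth}
\La(t')=-\frac{n^5}{5}+O(n^4),\qquad \int_{t'}^TG^\sharp dt''\lesssim n^4,\qquad E(t',t)\leq e^{Cn^4}.
\end{equation}
The last two bounds follow from \eqref{equ:G2}, because the balls $V_j$ are disjoint. Thus a single line gains much less than the whole chain. Set
\[
\n{w}_*=\sup_n\,e^{n^5/6}\sup_{t\in J_n}\n{w(t)}_Z.
\]

\begin{proposition}\label{prop:flat}
There is a continuum of functions $w$ with $\n{w}_*<\infty$ such that $F+w$ solves \eqref{equ:F}.
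\end{proposition}

\begin{proof}
\textbf{Step 1. Finite chains.} For $N>n_0$, let $w=w^N$ solve \eqref{equ:linear} on $[\tau_N,T]$ with $w(\tau_N)=c_N1_{R_N^0}$, and put $w=0$ before $\tau_N$. By \eqref{equ:amp}, $1_{R_N^0}\in\cC_N$. By Lemma \ref{lem:cone}, $e^{-\La(\tau_n)}w(\tau_n)$ belongs to $\cC_n$ up to sign, for all $n\leq N$. We can therefore choose $c_N$ so that
\begin{equation}\label{equ:normalize}
\lra{\pi_{n_0},w(\tau_{n_0})}=1.
\end{equation}
The same lemma then gives
\[
e^{-\La(\tau_n)}\n{w(\tau_n)}_1\lesssim\ve_n^{-1}\prod_{n_0\leq j<n}C\de_j^{-d-1}\lesssim e^{Cn^4}.
\]
By \eqref{equ:P1} and \eqref{equ:growth}, uniformly in $N$,
\begin{equation}\label{equ:L1flat}
\n{w(t)}_1\lesssim e^{-2n^5/11},\qquad t\in J_n.
\end{equation}

\textbf{Step 2. Uniform pointwise bounds.} The number $M=\n{w}_*$ is finite by \eqref{equ:PZ}. We show that it is bounded in $N$. Below, $\kappa$ denotes constants larger than $\frac16$, and $\varrho=\varrho_1[w]$.

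We have $\n{w(\tau_N)}_Z\lesssim\de_N^{-C}\n{w(\tau_N)}_1$. Integrating \eqref{equ:linear} along lines and using \eqref{equ:Z}, \eqref{equ:growth} and \eqref{equ:L1flat}, we get for $t\in J_n$
\begin{equation}\label{equ:duh}
|w(t,x,v)|\lesssim H\Big(e^{-\kappa n^5}+\sum_{j\geq n}e^{Cj^4}\int_{J_j\cap[0,t]}\varrho(t',x-(t-t')v)\,dt'\Big).
\end{equation}
Let $p=2q$. Interpolation on unit cubes gives
\[
\varrho\lesssim\n{w/\mu}_{L^1_v}^{1/p}\n{w/\mu}_{L^p_{\ul}}^{1-1/p}.
\]
Since $\n{H/\mu}_{L^p_{\ul}}\lesssim G$, estimate \eqref{equ:L1flat} implies that $\n{\varrho(t')}_{L^p_x}\lesssim M^{1-1/p}e^{-\kappa j^5}$ for $t'\in J_j$.

Divide \eqref{equ:duh} by $\mu$ and take the $L^q_{\ul}$ norm in $v$, placing both factors in $L^p_{\ul}$. By \eqref{equ:dispersion} and $p>d$,
\[
\varrho(t,x)\lesssim(1+M^{1-1/p})e^{-\kappa n^5},\qquad t\in J_n.
\]
Inserting this in \eqref{equ:duh} gives $M\lesssim1+M^{1-1/p}$. Hence $M\lesssim1$.

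\textbf{Step 3. The infinite chain.} On each compact subinterval of $(0,T]$, the functions $(w^N/H)^\sharp$ with $N$ large are uniformly bounded and uniformly Lipschitz in $t$, by \eqref{equ:Z}. So a subsequence converges weak-$*$ in $L^\infty$ for every $t>0$. By \eqref{equ:Z} and Fubini's theorem, we can pass to the limit in \eqref{equ:linear} and in \eqref{equ:normalize}. The limit $w_*$ is a nonzero solution of \eqref{equ:linear} on $(0,T]$, and $\n{w_*}_*<\infty$.

\textbf{Step 4. The nonlinear equation.} The function $F+w$ solves \eqref{equ:F} if $w=\la w_*-\mathcal B(w,w)$, where $\la\in\R$ and
\[
\mathcal B(w,w')(t)=\int_0^te^{\La(t)-\La(t')}\cP(t,t')Q(w,w')(t')\,dt'.
\]
For $t\in J_n$, estimates \eqref{equ:Z}, \eqref{equ:PZ} and \eqref{equ:growth} give
\[
\n{\mathcal B(w,w')(t)}_Z\lesssim\sum_{j\geq n}e^{\frac{j^5-n^5}{5}+Cj^4-\frac{j^5}{3}}\n{w}_*\n{w'}_*\lesssim e^{-n^5/5}\n{w}_*\n{w'}_*.
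\]
So $\mathcal B$ is bounded for $\n{\cdot}_*$, and the contraction principle gives a solution $w$ for every small $\la$. Since $\la w_*=w+\mathcal B(w,w)$, different values of $\la$ give different solutions.
\end{proof}

\subsection{Sobolev Regularity}\label{sec:regularity}

\begin{proposition}\label{prop:regular}
The function $F$, and every $w$ in Proposition $\ref{prop:flat}$, belong to $C([0,T];X^s)$ for all $s<\frac{d-1}{2}$.
\end{proposition}

\begin{proof}
Write $X\prec N^{-\sigma}$ if $X\lesssim_\ve N^{-\sigma+\ve}$ for all $\ve>0$. We use two classes of functions on $[0,T]\times\Omega\times\R^d$, in which $k\geq0$ and $p\in[2,\infty)$ are arbitrary:
\begin{align*}
\cH^\sigma&=\{h:\ \lra v^kh\in L^p_{t,x,v}\text{ for all }k,p,\quad\n{P_{>N}h}_{L^2_{t,x,v}}\prec N^{-\sigma}\},\\
\cA^\sigma&=\{a:\ a\in L^\infty_vL^p_{t,x}\text{ for all }p,\quad\n{P_{>N}a}_{L^\infty_vL^2_{t,x}}\prec N^{-\sigma}\}.
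\end{align*}
By interpolation, an arbitrarily small loss in $\sigma$ allows us to raise the exponent $2$ slightly. In $\cH^\sigma$, it also allows us to insert any weight $\lra v^k$. We use this whenever we apply H\"older's inequality.

Let $h_1,h_2\in\{F,w\}$. Then $|h_i|\lesssim H$ and $|Q^\pm(h_1,h_2)|\lesssim G^2H$. So these functions lie in $\cH^0$, and $A[h_i]\in\cA^0$. Assume now that $F,w\in\cH^\sigma$ for some $\sigma\geq0$.

\textbf{Step 1. Velocity averaging.} We have
\begin{equation}\label{equ:split}
P_{>4N}Q^\pm(h_1,h_2)=P_{>4N}\big[Q^\pm(P_{>N}h_1,h_2)+Q^\pm(P_{\leq N}h_1,P_{>N}h_2)\big].
\end{equation}
By Lemma \ref{lem:L2} and H\"older's inequality, $Q^\pm(h_1,h_2)\in\cH^\sigma$. Hence $Dh_i\in\cH^\sigma$.

We next use a simple form of the averaging lemma \cite{GLPS}. If $h$ has spatial frequencies of modulus at least $N$, then
\[
\n{h}_{L^2_{t,x}H_v^{-1/2}}\lesssim N^{-1/4}\big(\n{h}_{L^2_{t,x,v}}+\n{Dh}_{L^2_{t,x,v}}\big).
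\]
For free solutions this follows from Plancherel's theorem and $\int_0^T\lra{\zeta-t\zeta'}^{-1}dt\lesssim|\zeta'|^{-1/2}$. The general case follows from Duhamel's formula.

Apply this to $\lra v^{d+1}P_{>N}h_i$, and let $\ve$ in Lemma \ref{lem:compact} be a suitable negative power of $N$. We find $\eta'>0$, independent of $\sigma$, such that
\[
\big\Vert\n{P_{>N}h_i}_{(\ve)}\big\Vert_{L^2_{t,x}}\prec N^{-\sigma-\eta'}.
\]
By Lemma \ref{lem:compact}, the gain term in \eqref{equ:split} is $\prec N^{-\sigma-\eta'}$ in $L^p_{t,x}L^2_v$, for every $p<2$ close to $2$. It is also bounded in $L^4_{t,x}L^2_v$. Interpolating, we conclude that
\begin{equation}\label{equ:gain}
Q^+(h_1,h_2)\in\cH^{\sigma'},\qquad A[h_i]\in\cA^{\sigma'},\qquad \sigma'=\min\{\sigma+\eta',\tfrac{d-1}{2}\}.
\end{equation}

\textbf{Step 2. Integration along lines.} Let $S\in\cH^{\sigma'}$ and $a\in\cA^{\sigma'}$. Consider
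\[
h^\sharp(t)=\int e^{\Phi}S^\sharp(t')\,dt',\qquad \Phi=\int_{t'}^ta^\sharp dt''-\vartheta(t'),
\]
where the outer integral is over $[0,t]$ or $[t,T]$, and $\vartheta$ depends only on time. Suppose that $\Phi\leq C$ wherever $S^\sharp\neq0$ in the integral. We claim that
\begin{equation}\label{equ:lines}
\sup_t\n{P_{>N}h(t)}_{L^2_{x,v}}\prec N^{-\sigma'}.
\end{equation}
Replace the exponential by a function that agrees with it on $(-\infty,C]$ and is bounded with all its derivatives. This does not change $h$. Let $h_N$ be given by the resulting formula with $P_{\leq N}a$ and $P_{\leq N}S$ in place of $a$ and $S$. Then
\[
|h-h_N|^\sharp\lesssim\int_0^T|P_{>N}S|^\sharp dt'+\int_0^T|S|^\sharp dt'\int_0^T|P_{>N}a|^\sharp dt',
\]
so $\n{(h-h_N)(t)}_{L^2}\prec N^{-\sigma'}$. The chain rule and the inequalities of Bernstein and H\"older give $\n{\nabla_x^mh_N(t)}_{L^2}\lesssim_mN^m$ for every $m$. Thus $\n{P_{>N^{1+\ve}}h_N(t)}_{L^2}$ decays faster than any power of $N$, which proves \eqref{equ:lines}.

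\textbf{Step 3. Iteration.} By \eqref{equ:gain}, Step 2 applies to the integral in \eqref{equ:fixed}. The same argument, without the outer integral, applies to each term of the sum in \eqref{equ:fixed}, because $E(t_n,t)\leq2$ on the support of $\chi$. The bounds are summable in $n$ by \eqref{equ:data}. Hence $F$ satisfies \eqref{equ:lines}, and $F\in\cH^{\sigma'}$.

The perturbation satisfies
\[
Dw=A[F+w]w+S,\qquad S=FA[w]-Q^+(F,w)-Q^+(w,F+w).
\]
Splitting $FA[w]$ as in \eqref{equ:split}, and using \eqref{equ:gain} and $F\in\cH^{\sigma'}$, we see that $S\in\cH^{\sigma'}$. By \eqref{equ:growth}, $\int_{t'}^tA[F+w]^\sharp\leq\vartheta(t')$ for $t'\leq t$, where $\vartheta=Cn^4$ on $J_n$. Since $\n{w}_*<\infty$, there is no contribution from $t=0$, and
\[
w^\sharp(t)=\int_0^t\exp\Big(\int_{t'}^tA[F+w]^\sharp dt''-\vartheta(t')\Big)(e^\vartheta S)^\sharp(t')\,dt'.
\]
On $J_n$ we have $|S|\lesssim G^2He^{-n^5/6}$. So $e^{m\vartheta}S\in\cH^0$ for every $m$, and H\"older's inequality gives $e^\vartheta S\in\cH^{\sigma'}$. By Step 2, $w$ satisfies \eqref{equ:lines} as well.

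After finitely many iterations, $F$ and $w$ satisfy \eqref{equ:lines} with $\sigma'=\frac{d-1}{2}$. They are bounded in $L^2_{x,v}$ with every weight $\lra v^k$. They are also continuous in $L^2_{x,v}$, since $DF,Dw\in L^2_{t,x,v}$. Interpolation gives continuity in $X^s$ for $s<\frac{d-1}{2}$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Part (1) was proved in Section \ref{sec:unique}. For part (2), let $w$ range over the continuum given by Proposition \ref{prop:flat}. The functions $f=-(F+w)$ are distinct, and they satisfy \eqref{equ:B} along almost every line. Since $\n{w}_*<\infty$, they all have the datum $f_0=-F(0)$. By Proposition \ref{prop:regular} and \eqref{equ:rough}, they are solutions in $C([0,2^{-n_0}];X^s)$ for every $s<\frac{d-1}{2}$.

Finally, for $\la>0$, the scaling
\[
f\mapsto\la^{1-d-\ga}f(\la t,x,v/\la)
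\]
preserves the equation, the domain $\Omega$, and the spaces $X^s$. It transfers these solutions to any prescribed time interval.
\end{proof}

\end{document}
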